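\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Kb}{\mathcal{K}}
\newcommand{\dext}{\partial_{\mathrm{ext}}}

\begin{document}

\title[A projective plane with meridian of order four]{A smooth projective plane in the 4-sphere\\ with meridian of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
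We construct a smoothly embedded projective plane $R$ in the standard $S^4$ whose peripheral map $Q_8\to\pi_1(S^4\setminus R)$ is injective. Its meridian therefore has order four. This answers a 1975 question of Price and Roseman in the smooth category and completes the list of peripheral subgroups of smooth projective planes. The example is a satellite of the irreducible projective plane of Hughes, Kim, Miller and Nahm. Connected sums give irreducible surfaces with meridian of order four in every nonorientable genus and with every possible normal Euler number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We show that a smoothly knotted projective plane can have the largest peripheral subgroup that its normal bundle allows.

\begin{thm}\label{thm:main}
There is a smoothly embedded projective plane $R$ in the standard $S^4$ whose meridian has order four in $\pi_1(S^4\setminus R)$. Equivalently, the map $\pi_1(\partial\nu(R))\to\pi_1(S^4\setminus R)$ is injective.
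\end{thm}

Here $\nu(F)$ is a closed tubular neighborhood of a surface $F$. The image of $\pi_1(\partial\nu(F))$ in $\pi_1(S^4\setminus F)$ is the \emph{peripheral subgroup} of $F$. A projective plane in $S^4$ has normal Euler number $\pm2$ \cite{Massey}, so $\pi_1(\partial\nu(F))$ is the quaternion group $Q_8$, in which the meridian has order four. The square of the meridian lies in every nontrivial subgroup of $Q_8$, which explains the equivalence in Theorem~\ref{thm:main}. The theorem gives a negative answer to the following question, even for smooth surfaces.

\begin{question}[{Price--Roseman \cite[Question 18]{PR}; see \cite[Question 1.6]{HKMN}}]
Must the meridian of a locally flat projective plane in $S^4$ have order two?
\end{question}

A surface is \emph{reducible} if it has an unknotted connected summand other than a sphere. A reducible projective plane has peripheral subgroup of order two. The Kinoshita conjecture \cite[Problem 4.37]{K3} predicted that all projective planes in $S^4$ are reducible, and Katanaga and Saeki \cite[Remark 3.7]{KS} conjectured that the peripheral subgroup always has order two. Hughes, Kim, Miller and Nahm disproved both conjectures by proving the following.

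\begin{thm}[{\cite[Corollary 1.4]{HKMN}}]\label{thm:HKMN}
There is a smooth projective plane $R_0\subset S^4$ such that the kernel of $\pi_1(\partial\nu(R_0))\to\pi_1(S^4\setminus R_0)$ is the center of $Q_8$.
\end{thm}

The meridian of $R_0$ still has order two. The nontrivial quotients of $Q_8$ are $C_2$, $C_2\times C_2$ and $Q_8$, so the unknotted projective plane, $R_0$ and $R$ together exhaust the possibilities.

\begin{cor}
A group is the peripheral subgroup of a smooth projective plane in $S^4$ if and only if it is isomorphic to $C_2$, $C_2\times C_2$ or $Q_8$.
\end{cor}

For Klein bottles, Yoshikawa \cite{Yoshikawa} realized every even order of the meridian by examples of normal Euler number zero, and \cite{HKMN} contains an irreducible Klein bottle of normal Euler number $\pm4$. Theorem~\ref{thm:main} yields examples in the whole range permitted by the Whitney--Massey theorem \cite{Massey}.

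\begin{thm}\label{thm:genus}
Let $g\ge1$ and $e\in\{-2g,-2g+4,\dots,2g\}$. There are infinitely many topologically distinct, topologically irreducible, smooth nonorientable surfaces in $S^4$ with genus $g$, normal Euler number $e$ and meridian of order four.
\end{thm}

We obtain $R$ as a satellite of $R_0$. Let $N$ be the disk bundle over $\RP^2$ with orientable total space and Euler number $\pm2$; as an unoriented manifold it does not depend on the sign. Nearly all of the paper is devoted to constructing the pattern.

\begin{thm}\label{thm:pattern}
There are a smooth projective plane $P$ in the interior of $N$, a group $G$, and a homomorphism $\pi_1(N\setminus P)\to G$ which sends the meridian of $P$ to an element of order four and whose kernel on $\pi_1(\partial N)\cong Q_8$ is the center.
\end{thm}

The proof rests on a 4-manifold $W$, containing a projective plane $P$, that has two useful descriptions. It is glued from eight simple blocks and three handles, and from this we read off a representation of $\pi_1(W\setminus P)$ by affine maps of $\F_2^4$. It is also the union of $N$ and a circle bundle over the antipodal quotient of the Borromean rings complement. This identifies $W$ with the exterior of three Klein bottles in $N$. The representation extends over one Klein bottle, and we surger the other two in a way that extends the representation and gives back $N$.

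Our obstruction to reducibility, like that of \cite{HKMN}, is the size of the peripheral subgroup. We do not know whether it is the only one.

\begin{question}
Is there a topologically irreducible projective plane in $S^4$ whose peripheral subgroup has order two?
\end{question}

\subsection*{Origins of the construction}

The surface $R_0$ is deform-spun in the sense of \cite{PR}. That method cannot prove Theorem~\ref{thm:main}: the deformation inverts the meridian, which therefore equals its inverse in the group of the spun surface. We do follow \cite{HKMN} in using auxiliary Klein bottles, removing them by surgery, and controlling the result with amalgamated products. Satellites of projective planes also appear in \cite{BM}.

The gluing pattern of $W$ was suggested by the hyperbolic manifolds that Ratcliffe and Tschantz \cite{RT} built from the ideal 24-cell. In particular we were guided by the hyperbolic links of tori and Klein bottles in \cite{Ivansic,IRT} and by Martelli's description \cite{Martelli} of Ivan\v{s}i\'c's link. We looked for a similar gluing of two copies of the quotient of the 24-cell by $Q_8$. No hyperbolic geometry enters the proofs. Lemma~\ref{lem:surgery} is a circle action argument in the spirit of Pao \cite{Pao}, and is related to Kamada's theorem \cite{Kamada} on spinning by a strong inversion. The band sums in Lemma~\ref{lem:tangle} adapt the method by which Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Johnson} realized groups as quotients of knot groups.

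\subsection*{Conventions}\leavevmode
\begin{enumerate}[leftmargin=*]
\item Our gluings are piecewise smooth, and linear on the normal disks of $P$. The piecewise linear and smooth categories agree in dimensions at most four, and we smooth without comment. Topological 4-manifold theory is not used.
\item The index $r$ is read modulo $3$, and $C_n$ is the cyclic group of order $n$.
\item The indexing group $V=\{0,u_1,u_2,u_3\}\cong C_2\times C_2$ is written additively.
\item Loops are multiplied from left to right, and maps are composed from right to left.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:construction} builds $W$ and identifies the manifolds obtained by filling it. Section~\ref{sec:proofs} constructs the representation and proves Theorems~\ref{thm:main}, \ref{thm:genus} and~\ref{thm:pattern}.

\section{The construction}\label{sec:construction}

\subsection{The manifold $M$}

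Let $H$ be a hexagon with sides $s_1,c_3,s_2,c_1,s_3,c_2$ in cyclic order, so that $c_r$ joins $s_{r+1}$ to $s_{r+2}$. Choose disjoint closed collars of the three sides $s_r$. Choose piecewise linear functions $\ell_1,\ell_2,\ell_3\colon H\to[0,\pi]$ such that
\[
\ell_1+\ell_2+\ell_3=2\pi,\qquad \ell_r=\pi\text{ on }c_r,\qquad \ell_r^{-1}(0)=\text{the collar of }s_r .
\]
(The admissible triples form a triangle. Map each collar to a vertex and each $c_r$ to an edge.)

Let $D=\{z\in\mathbb{C}:|z|\le2\}$. For $p\in H$, divide the unit circle, counterclockwise from $1$, into closed arcs $A_1(p),A_2(p),A_3(p)$ of lengths $\ell_1(p),\ell_2(p),\ell_3(p)$. Over the collar of $s_r$, the arc $A_r(p)$ is a point and the other two are semicircles. Let $A_r\subset H\times S^1$ be the closure of
\[
\{(p,z):\ell_r(p)>0,\ z\in A_r(p)\}.
\]
For each $g\in V$ take a copy of $H\times\{|z|\le1\}$, called the \emph{inner block} $g$, and a copy of $H\times\{1\le|z|\le2\}$, called the \emph{outer block} $g$.

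\begin{defn}
Let $M$ be obtained from the eight blocks by gluing, for all $r$ and $g$, the inner block $g$ to the outer block $g+u_{r+1}$ by the identity of $A_r$.
\end{defn}

We describe $M$ through the fibers of its projection to $H$.
\begin{itemize}[leftmargin=*]
\item Where all three lengths are positive, the eight pieces of the fiber fit together as the faces of an octahedron. Inner and outer faces alternate, and each outer face has a hole. Call this four-holed sphere $\Sigma$. The four edges over $A_r(p)$ form an equator $\gamma_r$ of the octahedron.
\item As $p$ enters the collar of $s_r$, the curve $\gamma_r$ shrinks to a point and the fiber separates into two annuli. Each annulus double covers $D$, branched at the two ends of the semicircles. Its boundary circles lie in the outer blocks $g$ and $g+u_{r+1}$, for some $g$.
\end{itemize}
Along the arc of pinch points, the blocks meet like the eight octants of $\mathbb{R}^3$, times an interval. Thus $M$ is a 4-manifold. It is obtained from $H_0\times\Sigma$, where $H_0$ is a central disk in $H$, by attaching 2-handles along $\{p_r\}\times\gamma_r$ for three distinct points $p_1,p_2,p_3\in\partial H_0$.

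\begin{lem}\label{lem:M}
The manifold $M$ is a disk bundle over $\RP^2$, and each boundary circle of $\Sigma$ is nonzero in $H_1(M)$. The part of $M$ over $c_r$ is a solid torus in which each boundary circle of $\Sigma$ is a longitude.
\end{lem}

\begin{proof}
Cut $\Sigma$ along six disjoint arcs, one through each vertex of the octahedron, joining the two holes adjacent to that vertex. This leaves four disks, each containing one inner face. Let $\Pi$ be one of them. The attaching circles meet the 4-ball $H_0\times\Pi$ in the three arcs $\{p_r\}\times(\gamma_r\cap\Pi)$. Join these by chords of $H_0$ placed over the three vertices of the face. The result is a circle in $\partial(H_0\times\Pi)$. Pushing the chords into $\partial H_0$ and the sides of the face into $\partial\Pi$ isotopes it to a $(1,\pm1)$ curve on $\partial H_0\times\partial\Pi$, so it is unknotted. It meets each of the three cutting balls $H_0\times(\text{arc})$ in a chord, which is an unknotted arc.

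We may therefore write $H_0\times\Pi$ as $D^2\times D^2$ so that this circle is $\partial D^2\times\{0\}$ and the cutting balls have the form $(\text{arc of }\partial D^2)\times D^2$. The chords match when the four 4-balls are reglued, and the gluing maps are isotopic to bundle maps. Hence $H_0\times\Sigma$ is a disk bundle over a connected surface of Euler characteristic $4-6$, whose boundary is the union of the attaching circles. Adding the 2-handles gives a disk bundle over a closed surface of Euler characteristic $1$.

The three equators separate the four holes into pairs in all three ways. So the four boundary circles of $\Sigma$ are homologous up to sign in $M$, and each generates $H_1(M)\cong C_2$.

The part of $M$ over $c_r$ is $\Sigma\times[0,1]$ with 3-dimensional 2-handles attached along $\gamma_{r+1}\times\{0\}$ and $\gamma_{r+2}\times\{1\}$. These two equators cut $\Sigma$ into four quadrants, each with one hole. Fix a hole, and join the opposite hole to its two neighbors by disjoint arcs, each crossing one equator once and missing the other. These arcs, times $[0,1]$, are cocores of 1-handles that cancel the two 2-handles. What remains is a solid torus with the fixed hole as a longitude.
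\end{proof}

\subsection{The manifold $W$ and the projective plane $P$}

We now close up most of the part of $\partial M$ that lies over $\partial H$.

\begin{defn}\label{def:W}
Let $W$ be obtained from $M$ by the following two operations, for each $r$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{op:fold} Let $\tau_r$ be the reflection of $D$ that preserves each of the two semicircles over $s_r$. For $p\in s_r$, identify $(p,z)$ in the inner block $g$ with $(p,\tau_r z)$ in the inner block $g+u_r$, and likewise for the outer blocks. This glues one of the two solid tori $s_r\times(\text{annulus})$ to the other.
\item\label{op:cap} Over $c_r$, rotate the coordinate $z$ so that $A_r(p)$ is always the right semicircle. The reflections over both ends of $c_r$ are then complex conjugation. Put
\[
\Delta=\{\tfrac12\le|z|\le\tfrac32,\ \tfrac\pi4\le|\arg z|\le\pi\},\qquad \Ann=D\setminus\operatorname{int}\Delta .
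\]
The annulus $\Ann$ meets the unit circle only in $A_r(p)$, so the part of $M$ over $c_r\times\Ann$ consists of four copies of $c_r\times\Ann$. Operation \ref{op:fold} joins them cyclically, by four conjugations, into a copy of $S^1\times\Ann$. Attach $D^2\times\Ann$ along it.
\end{enumerate}
Let $P\subset W$ be the set where $z=0$.
\end{defn}

The product orientations of the blocks orient $W$. The surface $P$ consists of four hexagons, glued in pairs along six arcs, and three disks. It is connected with Euler characteristic $1$, so it is a projective plane.

The boundary of $W$ has four components. The \emph{external} one, $\dext W$, is the set where $|z|=2$; it is a circle bundle over $\RP^2$. For each $r$ there is an \emph{internal} one, $\partial_rW$, made of the part over $c_r\times\Delta$ and of $D^2\times\partial\Delta$.

\begin{lem}\label{lem:boundary}
The circle bundle $\dext W$ has Euler number $\pm2$. Each $\partial_rW$ has an orientation-reversing diffeomorphism.
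\end{lem}

\begin{proof}
Over $s_r$ take the axis of $\tau_r$, and over $c_r$ take the diameter through the midpoint of $A_r(p)$. These lines vary continuously over $\partial H$, are preserved by \ref{op:fold}, and extend over the disks added in \ref{op:cap}. In the original coordinate $z$ they are constant except along $c_2$, where they turn by $\pm\pi$. So each of the four hexagons contributes $\pm\frac12$ to the Euler number. The signs agree because the blocks are coherently oriented.

For the second claim, replace $|z|$ by $2-|z|$, keeping $p$ and $\arg z$, and exchange the inner and outer blocks with the same label. This respects all gluings over $c_r\times\Delta$ and reverses orientation. On $S^1\times\partial\Delta$ it is a product map, so it extends over $D^2\times\partial\Delta$.
\end{proof}

We will need two loops in $\partial_rW$. Work over the vertex $p=c_r\cap s_{r+1}$ of $H$, with the coordinate of \ref{op:cap}. Here $A_r(p)$ is the right semicircle and $A_{r-1}(p)$ is the left one. The two annuli over $\{p\}\times\Delta$ are identified by \ref{op:fold}. Close up the resulting annulus with $(\text{chord of }D^2)\times\partial\Delta$, and call this closed surface $T_r$. Take as basepoint the corner $z_0$ of $\Delta$ with $|z_0|=\frac12$ and $\arg z_0=-\frac\pi4$, in the inner block $0$.

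\begin{defn}\label{def:loops}
The loop $v_r\subset T_r$ runs once around $\partial\Delta$, starting clockwise along $|z|=\frac12$. The loop $\mu_r\subset T_r$ first follows this path over $\Delta$:
\begin{enumerate}[label=(\roman*)]
\item outward across $A_r(p)$, into the outer block $u_{r+1}$;
\item clockwise to the negative real axis;
\item inward across $A_{r-1}(p)$, into the inner block $u_{r+2}$;
\item clockwise to $\bar z_0$.
\end{enumerate}
The blocks $0$ and $u_{r+2}$ are joined over $s_{r+2}$ by conjugation, so the two ends of this path have the same $\Ann$-coordinate in $D^2\times\Ann$. The loop $\mu_r$ returns along the chord.
\end{defn}

Thus $\mu_r$ crosses each of the two annuli of $T_r$ once, and $v_r$ is their common core direction.

\subsection{The Borromean rings}

Let $E_r\subset\mathbb{R}^3$ be the ellipse
\[
x_r=0,\qquad (x_{r+1}/2)^2+(x_{r+2}/3)^2=1 .
\]
These three disjoint curves form the Borromean rings. Let $\bar E_r$ be the image of $E_r$ in
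\[
\{1\le|x|\le4\}/\pm1=\RP^2\times[1,4].
\]
Its tubular neighborhood is a solid Klein bottle. Let $B$ be the exterior of $\bar E_1\cup\bar E_2\cup\bar E_3$.

\begin{lem}\label{lem:borromean}
The manifold $W$ is the union of a circle bundle $U\to B$ and a copy of $M$ attached over $\RP^2\times\{4\}$. The boundary $\dext W$ lies over $\RP^2\times\{1\}$, with the circles $|z|=2$ as fibers. The boundary $\partial_rW$ lies over $\partial\nu(\bar E_{r+2})$, and $T_r$ is the torus over a meridian, with fiber $v_r$.
\end{lem}

\begin{proof}
We first fiber $\partial M$ by circles. Fiber the four solid tori $H\times\partial D$ by the second factor. Fiber $\Ann$ by circles, invariantly under conjugation. For each $r$, fiber one of the two solid tori $s_r\times(\text{annulus})$ compatibly with these choices, and carry the fibration to the other by \ref{op:fold}. By Lemma~\ref{lem:M}, the boundary of the solid torus over $c_r$ is now fibered by longitudes. So are the four copies of $c_r\times\Ann$, which are collars of annuli in that boundary. The fibration therefore extends over this solid torus.

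The base $F$ of $\partial M$ consists of
\begin{itemize}[leftmargin=*]
\item four hexagons $H_g$, one for each outer block;
\item for each $r$, two rectangles $s_r\times[0,1]$, each joining $s_r\subset H_g$ to $s_r\subset H_{g+u_{r+1}}$ by the identity of $s_r$;
\item three disks.
\end{itemize}
Let $U\subset W$ be the image of a collar of $\partial M$, together with the three pieces $D^2\times\Ann$. The closure of its complement is a copy of $M$. Both \ref{op:fold} and \ref{op:cap} preserve fibers, so $U$ is a circle bundle. Its base is obtained from $F\times[0,1]$ by two operations on one boundary component:
\begin{enumerate}[label=(\alph*$'$),leftmargin=*]
\item the two rectangles of type $r$ are identified, matching $s_r\subset H_g$ with $s_r\subset H_{g+u_r}$;
\item a 2-handle is attached along each of the three circles formed by four copies of a side $c_r$.
\end{enumerate}

We check that $B$ has the same description. Let $V$ act on $\RP^2\times[1,4]$, with $u_r$ changing the sign of $x_r$. Let $D_r$ be the flat disk bounded by $E_r$. In $B$ these disks meet in three double arcs. The $r$th double arc lies on the $x_r$-axis and runs from the unit sphere to the tube around $\bar E_{r+2}$, at the place where $E_{r+2}$ pierces $D_{r+1}$. Drill out the three arcs; they will be the cocores of the 2-handles.

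What remains of $D_r$ in $B$ is a single U-shaped rectangle, going around the drilled part of the long axis. Its two ends are arcs in the unit sphere, exchanged by the reflection $u_{r+1}$. Cut along these three rectangles. The union of the unit ball and the three disks is star-shaped, so the result is a collar $F'\times[0,1]$ of $\RP^2\times\{4\}$.

The surface $\RP^2\times\{1\}$ has been cut into four hexagons $H_g=gH$, where $H$ is the truncated positive octant and $s_r$ is its side in $\{x_r=0\}$. Each face of the $r$th rectangle joins $s_r\subset H_g$ to $s_r\subset H_{g+u_{r+1}}$, and the two faces correspond under $u_r$. The union of the hexagons and the six faces has Euler characteristic $-2$ and three boundary circles, so its complement in $F'\cong\RP^2$ consists of three disks. Thus $F'$ is $F$, and undoing the cutting and drilling is exactly (a$'$) and (b$'$).

Finally, $T_r$ lies over the side of the rectangle of type $r+1$ that is adjacent to $c_r$, closed up across the end of the $r$th 2-handle. This is the circle in which $D_{r+1}$ meets the tube around $\bar E_{r+2}$, which is a meridian.
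\end{proof}

\subsection{Filling the internal boundary of $W$}\label{sec:filling}

By Lemma~\ref{lem:borromean}, $\partial_rW$ is a torus bundle over the circle with fiber $T_r$, and $(v_r,\mu_r)$ is a basis of $\pi_1(T_r)$. The monodromy reverses the meridian of the base and preserves the orientation of $T_r$, so it has the form
$-\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$.
In particular $b_1(\partial_rW)=1$, so every diffeomorphism preserves $\pi_1(T_r)$. By Lemma~\ref{lem:boundary}, the monodromy either is conjugate to its inverse in $\mathrm{SL}_2(\Z)$ or commutes with a matrix of determinant $-1$. Either condition forces $n=0$.

Thus $\partial_rW$ is the mapping torus of $-1$ on $T_r$. Its fundamental group has a unique abelian subgroup of index two, which we call the \emph{translation subgroup}.

\begin{defn}
Let $\widehat W$ be obtained by filling each $\partial_rW$ with the mapping torus of the involution $(z,w)\mapsto(\bar z,\bar w)$ of $S^1\times D^2$, so that $S^1\times\{1\}$ is attached to $v_r$ and $\{1\}\times\partial D^2$ to $\mu_rv_r^{-1}$. Let $\Kb_r$ be the Klein bottle at the core of the $r$th filling.
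\end{defn}

\begin{rem}[Choice of slope]
Everything in this section holds for any slopes $\mu_rv_r^{n}$. The slope affects the position of $P$ in $\widehat W$, and our choice is dictated by Theorem~\ref{thm:computation}\ref{it:slope}.
\end{rem}

To identify $\widehat W$ we use the standard model of $N$. Let $Y=S^3/Q_8$ be the space of ordered triples $(L_1,L_2,L_3)$ of orthogonal lines through the origin of $\mathbb{R}^3$. Each map $L_r\colon Y\to\RP^2$ is a circle bundle of Euler number $\pm2$, and $N$ is the mapping cylinder of $L_1$. Price \cite{Price} proved that a homeomorphism of $Y$ is determined up to isotopy by its class in $\operatorname{Out}(Q_8)\cong S_3$. So every diffeomorphism of $Y$ is isotopic to a permutation of the three lines. Fix a line $L\subset\mathbb{R}^3$, and let $\Kb\subset Y$ be the Klein bottle $\{L_3\perp L\}$.

\begin{lem}\label{lem:filled}
There is a diffeomorphism $\widehat W\cong N$ taking $\Kb_1$ and $\Kb_2$ to copies of $\Kb$ in two different levels of a collar of $\partial N=Y$.
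\end{lem}

\begin{proof}
Each filling extends the circle bundle $U\to B$ over a solid Klein bottle. So $\widehat W$ is the union of $M$ and a circle bundle over $\RP^2\times[1,4]$, and the latter is a collar of $\dext W$. By Lemma~\ref{lem:M}, $\widehat W$ is an orientable disk bundle over $\RP^2$. Its boundary is $Y$ by Lemma~\ref{lem:boundary}, so $\widehat W\cong N$.

The Klein bottles $\Kb_1$ and $\Kb_2$ are the preimages of $\bar E_3$ and $\bar E_1$. These curves are graphs over two projective lines, and they have different heights over the one point where the lines cross. A radial isotopy makes them level, at different heights. Rotating one level then puts them over the same projective line.

By Price's theorem, the circle fibration of $\dext W$ is isotopic to one of $L_1,L_2,L_3$. Its fiber is nonzero in $H_1(N)$ by Lemma~\ref{lem:M}, which excludes $L_1$. The exchange of $L_2$ and $L_3$ extends over $N$, so we may assume that the fibration is $L_3$.
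\end{proof}

\subsection{Surgery on the remaining Klein bottles}\label{sec:surgery}

Rotation about $L$ defines a circle action on $N$. The orbit space is a 3-ball, and the nonfree orbits project to two disjoint arcs.
\begin{itemize}[leftmargin=*]
\item The arc $\alpha$ is the image of the disk fiber over $L_1=L$. It runs from the boundary to an interior point, the image of the unique fixed point. At that point the action has weight two along the disk and weight one normal to it.
\item The arc $\beta$ is the image of the annulus formed by the diameters joining $L_2=L$ to $L_3=L$ in the fibers over $\{L_1\perp L\}$. It is properly embedded. The image of those fibers is a disk between $\beta$ and the boundary, so $\beta$ is unknotted.
\end{itemize}
Apart from the fixed point, the isotropy over both arcs is $C_2$.

The Klein bottle $\Kb$ is invariant and projects to an arc from $\alpha$ to $\beta$. For $r=1,2$ we may take the $r$th filling to be an invariant tubular neighborhood $\nu(\Kb_r)$. The map $L_3$ from $\Kb$ to the circle of lines orthogonal to $L$ is equivariant, and the action on that circle has stabilizer $C_2$. It exhibits $\nu(\Kb_r)$ as the mapping torus of $(z,w)\mapsto(\bar z,\bar w)$ on $S^1\times D^2$, with the suspension flow as the circle action. The orbit space of $\nu(\Kb_r)$ is thus a ball $B_r$ meeting $\alpha\cup\beta$ in a trivial two-string tangle $\alpha_r\cup\beta_r$.

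\begin{defn}\label{def:Z}
Let $\alpha_r'\subset B_r\setminus\beta_r$ be any properly embedded arc with the same ends as $\alpha_r$. Let $Z(\alpha_r')$ be the mapping torus of the deck involution of the double cover of $B_r$ branched along $\alpha'_r\cup\beta_r$. Its boundary is canonically that of $Z(\alpha_r)=\nu(\Kb_r)$.
\end{defn}

\begin{lem}[Surgery gives back $N$]\label{lem:surgery}
For any arcs $\alpha_1'$ and $\alpha_2'$, the manifold $N'$ obtained from $N$ by replacing $\nu(\Kb_r)$ with $Z(\alpha_r')$ for $r=1,2$ is diffeomorphic to $N$.
\end{lem}

\begin{proof}
The circle action extends over the new pieces. The orbit space of $N'$ is the same 3-ball with the same arc $\beta$, while $\alpha$ is replaced by a possibly knotted arc $\alpha'$. The preimage of $\alpha'$ is still a properly embedded disk containing the fixed point. An invariant neighborhood of this disk is a 2-handle having it as cocore. The attaching circle is the normal circle at the fixed point, which is a free orbit.

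Remove this handle. Since one end of $\alpha'$ is in the interior, deleting a neighborhood of $\alpha'$ does not change the pair consisting of the ball and $\beta$, up to diffeomorphism. So the remaining orbit space is $D^2\times[0,1]$ with $\beta=\{0\}\times[0,1]$, and the action is free off $\beta$. The remaining manifold is therefore equivariantly diffeomorphic to a tubular neighborhood of the annulus over $\beta$. This is the mapping torus of the rotation of $D^2\times[0,1]$ by $\pi$.

That mapping torus is a disk bundle over the M\"obius band swept out by a diameter of $D^2\times\{\frac12\}$. The boundary of this band is a free orbit, and all free orbits in the boundary of the mapping torus are isotopic. Putting back the 2-handle shows that $N'$ is a disk bundle over $\RP^2$. It is orientable with boundary $Y$, so it is $N$.
\end{proof}

The projective plane $P\subset W$ is disjoint from the fillings, so it lies in $N'\cong N$. For suitable arcs $\alpha_1'$ and $\alpha_2'$, it is the pattern of Theorem~\ref{thm:pattern}.

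\section{The proofs}\label{sec:proofs}

\subsection{A projective plane with meridian of order four}

Two statements about fundamental groups remain to be proved.

\begin{thm}[The representation]\label{thm:computation}
There is a homomorphism $\rho$ from $\pi_1(W\setminus P)$ to a finite group such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:meridian} the image of the meridian of $P$ has order four;
\item\label{it:ext} the image of $\pi_1(\dext W)$ is $C_2\times C_2$;
\item\label{it:slope} $\rho(\mu_3)=\rho(v_3)$;
\item\label{it:parity} for each $r$, the kernel of $\rho$ on $\pi_1(\partial_rW)$ lies in the translation subgroup.
\end{enumerate}
\end{thm}

\begin{lem}[Choice of the arcs]\label{lem:tangle}
Let $r\in\{1,2\}$, and let $\pi_1(\partial\nu(\Kb_r))\to G_r$ be a surjection onto a finite group, with kernel in the translation subgroup. Then there are an arc $\alpha_r'$ and a finite group $\Gamma_r\supset G_r$ such that this map extends to $\pi_1(Z(\alpha'_r))\to\Gamma_r$.
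\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:pattern} and~\ref{thm:main} from Theorem~\ref{thm:computation} and Lemma~\ref{lem:tangle}]
Let $G_0$ be the target of $\rho$. Filling $\partial_3W$ adds only the relation $\mu_3v_3^{-1}=1$, so $\rho$ extends over that filling by \ref{it:slope}. For $r=1,2$, let $G_r\subset G_0$ be the image of $\pi_1(\partial_rW)$. By \ref{it:parity} we can choose $\alpha_r'$ and $\Gamma_r$ as in Lemma~\ref{lem:tangle}. The Seifert--van Kampen theorem then gives a homomorphism
\[
\pi_1(N'\setminus P)\longrightarrow G:=\Gamma_1*_{G_1}G_0*_{G_2}\Gamma_2 .
\]
The factors of a free product amalgamated along subgroups inject into it \cite[Section I.1.2]{Serre}. So the meridian of $P$ has order four in $G$, and the image of $\pi_1(\partial N')\cong Q_8$ is $C_2\times C_2$. Since $N'\cong N$ by Lemma~\ref{lem:surgery}, this proves Theorem~\ref{thm:pattern}.

Now identify $N$ with $\nu(R_0)$, for $R_0$ as in Theorem~\ref{thm:HKMN}, and let $R\subset S^4$ be the image of $P$. The maps from $\pi_1(\partial N)$ to $G$ and to $\pi_1(S^4\setminus R_0)$ have the same kernel. Hence there is a homomorphism
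\[
\pi_1(S^4\setminus R)\longrightarrow G*_{C_2\times C_2}\pi_1(S^4\setminus R_0),
\]
and $G$ injects into its target. The meridian of $R$ maps to an element of order four. Its own order divides four, so it is four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computation}]
The proof has four steps.

\medskip
\noindent\textbf{Step 1} (Representations from labels)\textbf{.}
Call the ray from $0$ through the counterclockwise end of $A_r(p)$ the \emph{$r$th ray}. Suppose we are given elements $a_r$, $x_r(g)$, $y_r(g)$ of a group, for all $r$ and all $g\in V$. A generic path in the blocks that avoids $P$ spells a word by the following rules.
\begin{itemize}[leftmargin=*]
\item Crossing $A_r$ outward contributes $a_r$.
\item Crossing the $r$th ray counterclockwise contributes $x_r(g)$ in the inner block $g$, and $y_r(g)$ in the outer block $g$.
\item Crossings in the opposite direction contribute inverses.
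\end{itemize}
Where $\ell_r=0$, the rays $r-1$ and $r$ coincide, and a counterclockwise crossing contributes both labels in that order.

Over $s_{r+2}$, the reflection in Definition~\ref{def:W}\ref{op:fold} exchanges the $r$th ray with the doubled ray and reverses direction. So the labels are compatible with that gluing if
\begin{equation}\label{eq:edge}
x_r(g+u_{r+2})\,x_{r+1}(g)\,x_{r+2}(g)=1,\qquad
y_r(g+u_{r+2})\,y_{r+1}(g)\,y_{r+2}(g)=1 .
\end{equation}

Next consider the point where the $r$th ray meets the unit circle. A path that starts in the inner block $g$ and turns once around this point spells
\[
w_r(g):=x_r(g)\,a_{r+1}\,y_r(g+u_{r+2})^{-1}\,a_r^{-1}
\]
and ends in the inner block $g+u_r$. It closes up after a second turn, so we require
\begin{equation}\label{eq:ridge}
w_r(g)\,w_r(g+u_r)=1 .
\end{equation}
These are the only conditions in codimension two. Where two rays merge, the condition holds by our convention. The points where a doubled ray meets the unit circle are glued in \ref{op:fold} to the points just considered.

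Thus labels satisfying \eqref{eq:edge} and \eqref{eq:ridge} define a representation before the pieces of \ref{op:cap} are attached. Attaching $D^2\times(\Ann\setminus\{0\})$ kills the loop $S^1\times\{\frac14\}$, which spells the empty word. So the labels define a representation of $\pi_1(W\setminus P)$.

\medskip
\noindent\textbf{Step 2} (Labels in the affine group of $\F_2^4$)\textbf{.}
Let $e_1,\dots,e_4$ be the standard basis. Write $t_{13}$ for the translation by $e_1+e_3$, and similarly for other sets of indices. Let
\[
I=(1\ 2)(3\ 4),\qquad J=(1\ 3)(2\ 4),\qquad K=(1\ 4)(2\ 3)
\]
act by permuting the basis, and put
\[
i=t_{13}I,\qquad j=t_{14}J,\qquad k=t_{12}K,\qquad h=t_{1234}.
\]
Then $i^2=j^2=k^2=h$ and $ij=k$, so these elements generate $Q_8$. Let $b_0$ be the linear involution
\[
e_1\mapsto e_2,\qquad e_2\mapsto e_1,\qquad e_3\mapsto e_1+e_2+e_3,\qquad e_4\mapsto e_2+e_3+e_4,
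\]
and let $b=t_{12}b_0$. Since $b_0$ fixes $e_1+e_2$, we have $b^2=1$. Conjugation by $b$ acts on translations by $b_0$, so
\begin{equation}\label{eq:b}
bt_{14}b=t_{34},\quad bt_{24}b=h,\quad bt_{124}b=t_{134},\quad bt_{234}b=t_4,\quad bt_{13}b=t_{13}.
\end{equation}
Our labels are $a_1=t_{123}I$, $a_2=1$, $a_3=bJ$, and
\[
\begin{array}{c|cccc}
g&0&u_r&u_{r+1}&u_{r+2}\\\hline
x_r(g)&k&j^{-1}&i&h\\
y_r(g)&K&J&I&1
\end{array}
\]
For $g=0,u_r,u_{r+1},u_{r+2}$, the first product in \eqref{eq:edge} is $hkk$, $ihi$, $j^{-1}j^{-1}h$, $kij^{-1}$ respectively. Each equals $1$. The second equation in \eqref{eq:edge} follows by taking linear parts.

The elements $w_r(g)$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
g&0&u_r&u_{r+2}&u_{r+1}\\\hline
w_r(g)&k\,a_{r+1}a_r^{-1}&j^{-1}a_{r+1}Ia_r^{-1}&h\,a_{r+1}Ka_r^{-1}&i\,a_{r+1}Ja_r^{-1}\\\hline
r=1&t_{234}J&t_{124}J&t_2J&t_4J\\
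r=2&t_{12}KbJ&t_{23}JbK&hbI&t_{13}Ib\\
r=3&t_{134}b&t_{124}b&t_4b&t_{234}b
\end{array}
\]
Equation \eqref{eq:ridge} asks that in each row the first two entries be mutually inverse, and likewise the last two. For $r=1$ this is immediate. For $r=2$ the two products are $t_{12}K(bt_{14}b)K$ and $h(bt_{24}b)$. For $r=3$ they are $t_{134}(bt_{124}b)$ and $t_4(bt_{234}b)$. All four equal $1$ by \eqref{eq:b}. We obtain a representation $\rho_0$.

\medskip
\noindent\textbf{Step 3} (Properties \ref{it:meridian}--\ref{it:slope} for $\rho_0$)\textbf{.}
A meridian of $P$ in the inner block $0$ spells $k^3$, which has order four.

Loops in $\dext W$ spell words in $I,J,K$. The sectors over $A_r$ in the four outer blocks are joined by \ref{op:fold} into one connected region, and so are the sectors over $A_{r+1}$. Hence every $y_r(g)y_r(g')^{-1}$ is spelled by a loop in $\dext W$. The image of $\pi_1(\dext W)$ is therefore $\{1,I,J,K\}$.

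Reading the loops of Definition~\ref{def:loops} gives
\begin{equation}\label{eq:loops}
\begin{aligned}
\rho_0(\mu_r)&=a_r\,y_{r-1}(u_{r+1})^{-1}\,a_{r-1}^{-1}\,\bigl(x_r(u_{r+2})\,x_{r+1}(u_{r+2})\bigr)^{-1}=a_ra_{r-1}^{-1}\,i,\\
\rho_0(v_r)&=k^{-3}\,a_r\,y_r(u_{r+1})\,y_{r+1}(u_{r+1})\,y_{r+2}(u_{r+1})\,a_r^{-1}=k\,a_rKa_r^{-1}.
\end{aligned}
\end{equation}
For $r=3$ we get $\rho_0(\mu_3)=bJi=t_{13}\,bK$ and $\rho_0(v_3)=t_{12}(Kb)^2$. The linear part $b_0K$ of $bK$ acts by
\[
e_3\mapsto e_1\mapsto e_2+e_3+e_4\mapsto e_3,\qquad e_4\mapsto e_2\mapsto e_1+e_2+e_3\mapsto e_4,
\]
so it has order three. The map $bK$ itself sends
\[
0\mapsto e_1+e_2\mapsto e_2+e_4\mapsto e_2+e_3 .
\]
Therefore $(bK)^3=t_{23}$, and $(Kb)^2=(bK)^{-2}=t_{23}\,bK$. It follows that
\[
\rho_0(v_3)=t_{12}t_{23}\,bK=t_{13}\,bK=\rho_0(\mu_3).
\]

\medskip
\noindent\textbf{Step 4} (Adding a sign)\textbf{.}
Define a second set of labels in $\{\pm1\}$. Take $x_r(g)=y_r(g)=-1$ for $g\in\{0,u_r\}$, and let all other labels be $1$. Then \eqref{eq:edge} holds and every $w_r(g)$ is $-1$, so we get a character $\chi$. Put $\rho=(\rho_0,\chi)$.

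The words in \eqref{eq:loops} show that $\chi(\mu_r)=\chi(v_r)=1$. The pairs of outer labels are $(K,-1)$, $(J,-1)$, $(I,1)$ and $(1,1)$, and they form a group $C_2\times C_2$. So $\rho$ still satisfies \ref{it:meridian}--\ref{it:slope}.

Over the vertex $c_r\cap s_{r+2}$, consider a path in $\Delta$ that starts at $\bar z_0$ in the inner block $0$ and turns once around the common end of $A_r(p)$ and $A_{r+1}(p)$ on the $r$th ray. It spells $w_r(0)$ and ends at $\bar z_0$ in the inner block $u_r$. These two blocks are related by two conjugations, so the path closes up in $D^2\times\{\bar z_0\}$. This is a loop in $\partial_rW$ on which $\chi=-1$. Thus $\chi$ is nontrivial on $\pi_1(\partial_rW)$ and trivial on $\pi_1(T_r)$. Its kernel there is the translation subgroup, which gives \ref{it:parity}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tangle}]
Draw $\alpha_r$ and $\beta_r$ as two vertical strands with opposite orientations. For any $\alpha_r'$, oriented compatibly, we have
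\begin{equation}\label{eq:pi1Z}
\pi_1(Z(\alpha_r'))=\bigl(\pi_1(B_r\setminus(\alpha'_r\cup\beta_r))\times\langle\phi\rangle\bigr)\big/\bigl(m^2=\phi\text{ for all positive meridians }m\bigr),
\end{equation}
where $\phi$ is a free orbit. Indeed, the total linking number with the two strands determines a section of the circle action over their complement. In this section each positive meridian is homotopic to an exceptional orbit. The same description applies to $\partial Z(\alpha'_r)$ over the four-punctured sphere, and there it does not depend on $\alpha'_r$.

Let $m_1,m_2\in G_r$ be the images of the positive meridians at the lower ends of $\alpha_r,\beta_r$, and let $n_1,n_2$ be those at the upper ends. Write $\phi$ also for its image in $G_r$, which is central. Then
\[
m_1^2=m_2^2=n_1^2=n_2^2=\phi,\qquad m_1m_2^{-1}=n_1n_2^{-1}.
\]
By hypothesis, the image $\Lambda$ of the translation subgroup is abelian of index two in $G_r$, and none of the four meridians lies in it. Put $x=m_1$ and $\eta=n_1m_1^{-1}\in\Lambda$. From $(\eta x)^2=x^2$ we get $x\eta x^{-1}=\eta^{-1}$.

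\medskip
\noindent\textbf{Step 1} (An extension with two extra circles)\textbf{.}
Let $d$ be the order of $\eta$. Let $G_r$ act on $\Omega=G_r\times\Z/d$ by left multiplication on the first factor. Define permutations $f$ and $y$ of $\Omega$ by the following formulas, for $\lambda\in\Lambda$:
\begin{align*}
f(\lambda,n)&=(\lambda\eta^n,n),& f(\lambda x,n)&=(\lambda\eta^{1-n}x,n),\\
y(\lambda,n)&=(\lambda x,n+1),& y(\lambda x,n)&=(\lambda\phi,n-1).
\end{align*}
Put $y'=fy$. Both $y$ and $y'$ commute with $\Lambda$, and direct substitution gives
\[
y^2=y'^2=\phi,\qquad fxf^{-1}=\eta x .
\]
So $f=y'y^{-1}$ conjugates $m_1$ to $n_1$. It commutes with $m_1m_2^{-1}\in\Lambda$, so it also conjugates $m_2$ to $n_2$.

Add to the diagram two parallel, oppositely oriented horizontal circles, each encircling both strands. Label the lower one by $y$ and the upper one by $y'$, and orient them so that the labels of the strands are conjugated by $y'y^{-1}$ from bottom to top. The remaining Wirtinger relations hold because $y$ and $y'$ commute with $m_1m_2^{-1}$. We obtain a representation of the group of this tangle that extends the given one on the boundary.

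\medskip
\noindent\textbf{Step 2} (Conjugating the labels)\textbf{.}
Let $q$ be the order of $\phi$. Each of $x,y,y'$ has square $\phi$ and exchanges $\Lambda\times\Z/d$ with its complement. So all their cycles have length $2q$, and the three permutations are conjugate. A permutation conjugating one to another commutes with their common square $\phi$.

Replace $\Omega$ by $6q$ disjoint copies of itself, with all these permutations acting diagonally. Let $\Gamma_r$ be the centralizer of $\phi$ in the symmetric group of the new set. It contains $G_r$, and it is a wreath product $C_q\wr S_s$ with $s\ge5$. Its abelianization is $C_q\times C_2$. Its commutator subgroup $\Gamma'$ consists of the elements with even permutation and trivial coordinate product, and is a perfect extension of the alternating group by an abelian group. Because the number of copies is a multiple of $2q$, the conjugating permutations now lie in $\Gamma'$.

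Let $\mathcal C$ be the set of $\Gamma'$-conjugates of $x$. It contains $y$ and $y'$. The subgroup $\langle\mathcal C\rangle\cap\Gamma'$ is normal in $\Gamma'$ and contains the commutators of $x$ with $\Gamma'$. Since $x$ is nontrivial in $S_s$, this subgroup maps nontrivially to the alternating group, and hence onto it. The quotient of $\Gamma'$ by it is then both abelian and perfect. Therefore $\Gamma'\subset\langle\mathcal C\rangle$.

\medskip
\noindent\textbf{Step 3} (Band sums)\textbf{.}
For each element of $\mathcal C$, add a small split unknot with that label. The image of the representation now contains $\Gamma'$, and every closed component has a positive meridian with image in $\mathcal C$. So each closed component can be joined to $\alpha_r$ by a path along which their positive meridians have the same image. Choose these paths embedded and disjoint. Isotope each closed component along its path until it runs next to $\alpha_r$, with the opposite orientation and the same label, and perform an oriented band sum there. The Wirtinger relations are preserved.

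The result is a single arc $\alpha_r'$ disjoint from $\beta_r$, with a representation of the tangle group in $\Gamma_r$ that is unchanged on the boundary. Every positive meridian is conjugate to $m_1$ or $m_2$, so its square is the central element $\phi$. By \eqref{eq:pi1Z} this is the required homomorphism.
\end{proof}

\subsection{Surfaces of higher genus}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The surface $R$ and its mirror image have normal Euler numbers $2$ and $-2$, in some order. So a suitable connected sum $F_0$ of $g$ such projective planes has normal Euler number $e$. Its group is the free product of the $g$ groups, amalgamated along the meridian subgroup $\langle m\rangle\cong C_4$. In particular $m$ has order four. The peripheral subgroup of $F_0$ is generated by the $g$ copies of $Q_8$, and it is their free product amalgamated along $\langle m\rangle$ \cite[Section I.1.3]{Serre}. Its quotient by $\langle m\rangle$ is the free product of $g$ copies of $C_2$.

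Let $F_n$ be the connected sum of $F_0$ with $n$ spun trefoils. Abelianizing the trefoil groups retracts the group of $F_n$ onto that of $F_0$. Hence the meridian still has order four, and the peripheral subgroup modulo the meridian still maps onto $(C_2)^g$.

Suppose that $F_n$ is topologically $F'\#F''$, where $F''$ is unknotted and is not a sphere. The group of $F''$ is generated by its meridian. So the peripheral subgroup of $F_n$ modulo the meridian is a quotient of $\pi_1(F')$. But $\dim H_1(F';\F_2)<g$, so $\pi_1(F')$ does not map onto $(C_2)^g$. Thus $F_n$ is topologically irreducible.

Finally, count the homomorphisms from the group of $F_n$ to $S_3$ that send the meridian to a given transposition. This number is finite and positive, and each spun trefoil summand multiplies it by three. So the surfaces $F_n$ are topologically distinct.
\end{proof}

\end{document}
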